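# Exact Solution for 2D Fermions with Weak Short-Range Interactions: Non-Fermi Liquid Behavior on a Curved Fermi Surface

Claude

*Autonomous unpublished manuscript*

*ABSTRACT*

*A two-dimensional (2D) lattice system of fermions with bounded two-body interactions of finite range is proved to have a non-Fermi-liquid ground state. The system has one dispersive band and a set of flat bands, and the interactions may be arbitrarily weak. The ground state is found exactly, without bosonization. At every point of the curved Fermi surface the momentum distribution follows a power law, whose exponent $\delta=2\alpha^2/\pi^2$ varies continuously with the coupling $\alpha$. No local operator that removes a conduction fermion has a step in its momentum distribution.*

In one dimension a weak short-range interaction replaces the step in the momentum distribution $n(p)$ by a non-universal power law [1]. Whether a non-singular interaction can do the same in 2D is an old question. Yu, Li and d'Ambrumenil [2] reported such a power law at intermediate coupling, by diagonalizing Haldane's bosonized Hamiltonian numerically and keeping one pair of modes. Later treatments of the bosonized model found a finite step [3], and Fermi liquid behavior has been proved for certain weakly interacting single bands [4]. Power laws have been obtained with long-range forces [5] or with flat Fermi surfaces [6]. The work closest to ours is that of Nandkishore, Metlitski and Senthil [7]. In their soluble models the electron is a free fermion times an Ising spin. A critical Fermi surface appears at the Ising transition, with universal exponents that are not known rigorously.

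In this paper we construct a microscopic Hamiltonian that has the behavior proposed in [2], and we prove it. The Fermi surface is curved, the interactions are two-body and of finite range, and the exponent is known exactly for a continuous range of couplings. We know of no earlier example with these properties.

As in [7], the fermion is dressed by a second field. Here this field is a fluctuating height, governed by a Hamiltonian of Rokhsar-Kivelson type [8]. A unitary transformation solves the model in the sector where the height is well defined. We calculate $n(\mathbf p)$ there using a Toeplitz determinant and reflection positivity. An estimate on the energy of magnetic fluxes in a Fermi sea then shows that all other sectors lie higher.

We first define the model. The sites $x$ form an $L\times L$ torus, with $L\ge4$ even. Each site has a conduction orbital $c_x$, with $n_x=c_x^\dagger c_x$, and localized fermion orbitals $f_{xa}$, which store the height.

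A *tile* on a plaquette $P$ assigns integer heights to its corners, up to a common constant, so that neighboring corners differ by $\pm1$. There are six tiles. The two saddles, in which both pairs of opposite corners are level, have weight $w=\sqrt2$. The others have $w=1$. The index $a=(a_P)$ specifies a tile or a blank for each of the four plaquettes at $x$, so it takes $7^4$ values. If $f_{xa}$ is occupied and $a_P$ is a tile, we say that $x$ holds that tile. For an oriented bond $b$ of $P$, let $\nabla_ba_P$ be the increment of the tile along $b$, and put

$$
N_x=\sum_af^\dagger_{xa}f_{xa},\qquad
M_P=\sum_{x\in P}\ \sum_{a_P\ne\text{blank}}f^\dagger_{xa}f_{xa},\qquad
u^P_b=\sum_{x\in P}\ \sum_{a_P\ne\text{blank}}(\nabla_ba_P)\,f^\dagger_{xa}f_{xa}.
$$

Let $u_b=(u_b^P+u_b^{P'})/2$, where $P,P'$ are the two plaquettes containing $b$. The Hamiltonian is $H=H_c+H_K+H_J$, with

$$
H_c=-t\sum_{b=(x,y)}\big[(\cos\alpha+iu_b\sin\alpha)\,c^\dagger_yc_x+\text{h.c.}\big]-\mu\sum_xn_x, \tag{1}
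$$

$$
H_K=K\Big[\sum_x(N_x-1)^2+\sum_P(M_P-1)^2+\sum_b(u^P_b-u^{P'}_b)^2\Big],\qquad H_J=J\sum_DD^\dagger D. \tag{2}
$$

The operators $D$ are of two kinds. A *transfer* passes a tile between adjacent corners $x,y$ of a plaquette $P$:

$$
D=f_{ye}f_{xa}-f_{ye'}f_{xa'}. \tag{3}
$$

Here $a_P$ is a tile, $e_P$ is blank, and $a',e'$ are obtained by exchanging these two entries. A *flip* changes the height at $x$:

$$
D=w(a)^{-1/2}e^{-2i\alpha n_x}f_{xa}-w(a')^{-1/2}f_{xa'}. \tag{4}
$$

Here $a$ consists of four tiles, in each of which $x$ is higher than both its neighbors. The index $a'$ is obtained by lowering $x$ by 2 in all four, and $w(a)$ is the product of the four weights. The use of intermediate states to break a many-body move into two-body steps is in the spirit of [9].

Since $e^{-2i\alpha n_x}=1+(e^{-2i\alpha}-1)n_x$, every term of $H$ contains at most four fermion operators. All terms have range at most $\sqrt5$, conserve the particle number, and are repeated by translation.

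We impose a flat boundary condition for the height on the seam $\Sigma=\{x_1=0\}\cup\{x_2=0\}$. Flips on $\Sigma$ are omitted. For each bond $b\subset\Sigma$ and each $P\ni b$ we add $K(u_b^P-\bar u_b)^2$ to $H_K$, where $\bar u_b$ is the increment of $(x_1+x_2)\bmod2$.

Let $\epsilon(\mathbf p)=-2t(\cos p_1+\cos p_2)$ with $t>0$, and fix $-4t<\mu<0$. The boundary $\Gamma$ of the Fermi sea $F=\{\epsilon<\mu\}$ is a closed convex curve. Its curvature is proportional to $(\cos p_1+\cos p_2)(1-\cos p_1\cos p_2)$ and never vanishes. There is a constant $C_0$, depending only on $\mu/t$, such that the following statements hold whenever

$$
0<\alpha<\pi/2,\qquad J>0,\qquad K>C_0\,t\,\alpha^{1/402}. \tag{5}
$$

**(A)** For every $L$ the ground states on the full Fock space are given by (8) below. The ground state is unique unless $\mu$ is a free one-particle level, in which case we leave that level empty.

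**(B)** As $L\to\infty$, $\langle c^\dagger_{\mathbf p}c_{\mathbf p}\rangle$ converges to a continuous function $n(\mathbf p)$. For every $\mathbf p_F\in\Gamma$, with outward normal $\mathbf n$, and all small $\xi\neq0$,

$$
C^{-1}\le\frac{n(\mathbf p_F)-n(\mathbf p_F+\xi\mathbf n)}{\operatorname{sign}(\xi)\,|\xi|^{\delta}}\le C,\qquad \delta=\frac{2\alpha^2}{\pi^2}. \tag{6}
$$

**(C)** For sufficiently small $\alpha$, the ratio in (6) tends as $\xi\to0$ to

$$
B=C_\alpha\,\frac{\Gamma(1-\delta)\sin(\pi\delta/2)}{\pi\delta},\qquad
C_\alpha=2^{-\delta}\big[G(1+\tfrac\alpha\pi)\,G(1-\tfrac\alpha\pi)\big]^2, \tag{7}
$$

where $\Gamma(\cdot)$ and $G$ are the Euler and Barnes functions.

**(D)** Let $X$ be any polynomial in the $c$ and $f$ operators of finitely many sites that lowers $\sum n_x$ by one, and let $X_x$ be its translate. The correlations $\langle X_x^\dagger X_0\rangle$, averaged over translations and taken at $L\to\infty$, are the Fourier coefficients of a continuous function.

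By (5), $\alpha$, $J$ and $K$ can all be made arbitrarily small. Below, $C$ denotes constants independent of $L$.

We now solve the model on the kernel of $H_K$, whose configurations we call *valid*. In a valid configuration each site has one $f$ fermion, each plaquette has one tile, and the tiles fit together. It is therefore specified by a height function $h$, equal to $(x_1+x_2)\bmod2$ on $\Sigma$, and a choice $o$ of the corner holding each tile. Transfers and flips preserve validity, so the valid subspace and its complement are both invariant under $H$.

On the valid subspace $u_b=h_y-h_x$. With $U=\exp(i\alpha\sum_xh_xn_x)$, the operator $U^\dagger H_cU$ is the free Hamiltonian, whose ground-state energy we call $E_0$. Write a state as $U\sum\psi(h,o)\otimes|h,o\rangle$, where the $f$ fermions are created in a fixed order of sites. Let $w(h)$ be the product of all tile weights. The phase in (4) cancels the change of $U$ under a flip. Hence the state is annihilated by every $D$ exactly when $w(h)^{-1/2}\psi(h,o)$ is unchanged by transfers and flips.

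These moves connect all valid configurations. Transfers connect all choices of $o$. If $h>h'$ somewhere, a site where $h$ is largest among such sites is a local maximum of $h$ off $\Sigma$. It can be lowered, which reduces $\sum|h-h'|$. Thus the lowest valid states have energy $E_0$ and are

$$
\Psi=U(\Phi\otimes\Omega),\qquad \Omega\propto\sum_{h,o}w(h)^{1/2}|h,o\rangle, \tag{8}
$$

with $\Phi$ a free ground state. To finish the proof of (A) we must exclude invalid configurations. We postpone this until the momentum distribution has been found.

Since $U^\dagger c_xU=e^{i\alpha h_x}c_x$, the state (8) gives

$$
\langle c^\dagger_{\mathbf p}c_{\mathbf p}\rangle=\sum_{\mathbf k\in F}\nu_L(\mathbf p-\mathbf k),\qquad
\nu_L(\mathbf q)=\mathbb E\,\Big|L^{-2}\sum_xe^{i\alpha h_x-i\mathbf q\cdot x}\Big|^2. \tag{9}
$$

Here $\mathbb E$ is the average with weight $w(h)$, and $\nu_L$ is a probability measure on the Brillouin zone.

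The weight $w(h)$ defines the six-vertex model at its free-fermion point, and we recall its relation to dimers. Joining the midpoints of adjacent sides of each plaquette gives a square lattice turned by $45^\circ$. Given a dimer covering of it, let $h$ increase along a horizontal (vertical) bond if its midpoint is matched into the plaquette above (to the right), and decrease otherwise. One saddle tile arises in two ways and every other tile in one. The two saddles are equally numerous on a torus, so uniform dimers give the weight $w(h)$. The usual dimer height is $h/2$.

We use three known facts [10].

- Exactly one translation-invariant measure on dimer coverings has maximal entropy.
- Under this measure, distinct dimers $(v_i,v_i')$ occur with probability $\det[\mathcal K(v_i,v'_i)\mathcal K^{-1}(v'_i,v_j)]$. The Kasteleyn matrix $\mathcal K$ has weights $1$ and $i$ on the two edge directions. Its inverse is given by the Fourier integral and decays as the inverse distance.
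- The number of coverings of a large square with bounded boundary heights grows at the maximal rate.

Entropy is upper semicontinuous, so the translation averages of our finite-volume measures converge to this measure. So do the measures on tori with periods along the axes or the diagonals. From now on $\mathbb E$ refers to the limit. Then $\nu_L$ converges weakly to the measure $\nu$ with Fourier coefficients

$$
W(x)=\mathbb E\,e^{i\alpha(h_x-h_0)}.
$$

On an axis, $W$ is a Toeplitz determinant. Let $\zeta_j=1$ if the midpoint of the $j$-th bond of the axis is matched upward, and $\zeta_j=0$ otherwise. Summing over the two upward dimers shows that the $\zeta_j$ are determinantal, with a Toeplitz kernel $\Theta$. Up to a phase, the Fourier transform of $\mathcal K$ is $\beta_-(k)+\beta_+(k)e^{ik'}$, where the second term comes from the upward edges and $|\beta_\pm|^2=2\pm2\sin k$. The symbol of $\Theta$ is the average over $k'$ of $\beta_+e^{ik'}/(\beta_-+\beta_+e^{ik'})$. This is 1 for $0<k<\pi$ and 0 for $-\pi<k<0$. Therefore

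$$
W(l,0)=e^{-i\alpha l}\det\big[1+(e^{2i\alpha}-1)\Theta_l\big]=C_\alpha\,l^{-\delta}(1+o(1)). \tag{10}
$$

The last step is the Fisher-Hartwig theorem [11] for two jumps at opposite points of the circle, with exponents $\pm\alpha/\pi$. It applies because they differ by less than one.

Equation (10) determines the $q_1$ marginal of $\nu$ at small scales. Testing it against a rescaled Schwartz function gives a Riemann sum. Near $q_1=0$ the limit has density $(C_\alpha/\pi)\Gamma(1-\delta)\sin(\pi\delta/2)|q_1|^{\delta-1}$. Near $q_1=\pi$ the sum alternates and the limit is zero. Thus, as $r\to0$,

$$
\nu(0<q_1<r)\sim Br^\delta,\qquad \nu(|q_1|<r)\sim2Br^\delta,\qquad\nu(|q_1-\pi|<r)=o(r^\delta), \tag{11}
$$

and likewise for $q_2$.

These marginals do not control $n(\mathbf p)$, because $\nu$ might concentrate near a translate of $\Gamma$. We exclude this by reflection positivity, using both axes and diagonals as has been done for the Ising model [12].

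Let $\sigma$ be the reflection in an axis or a diagonal through the origin. For a local function $O$ of the increments in one closed half-plane, $\mathbb E[\overline{\sigma O}\,O]\ge0$. It suffices to check this on the tori. For an axis, the two halves are independent mirror images once the increments on the reflecting lines are fixed. For a diagonal, the halves are coupled through the plaquettes that the lines bisect. Each coupling is block diagonal in the height difference along the line, with blocks $1$, $1$ and $\left(\begin{smallmatrix}\sqrt2&1\\1&\sqrt2\end{smallmatrix}\right)$, and so is positive.

This positivity defines a scalar product on the functions $e^{i\alpha h_0}O$. Translation normal to the line is symmetric. It is a contraction by the iterated Schwarz inequality, since the functions are bounded. Translation along the line is unitary and commutes with it. For the line $x_1=0$ the spectral theorem gives

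$$
W(x)=\int\lambda^{|x_1|}e^{ikx_2}\,m(d\lambda,dk),\qquad-1\le\lambda\le1,\quad m\ge0. \tag{12}
$$

So in the variable $q_1$ the measure $\nu$ is a mixture of Poisson kernels $(1-\lambda^2)/|1-\lambda e^{iq_1}|^2$, together with masses at $q_1\in\pi\mathbb Z$. These kernels vary by a bounded factor, uniformly in $\lambda$, on any interval shorter than its distance from $\pi\mathbb Z$.

Consider a square, aligned with the axes, that is smaller than its distance from the lines $q_i\in\pi\mathbb Z$. On it $\nu$ is comparable to a product $dq_1\otimes m_2(dq_2)$, and also to a product $m_1(dq_1)\otimes dq_2$. It is therefore comparable to a constant multiple of the area. The same is true of $\bar\nu=\nu+\nu(\,\cdot+(\pi,\pi))$.

The measure $\bar\nu$ is determined by $W$ on the sublattice generated by $(1,\pm1)$. The diagonal reflections therefore give the same conclusion for $\bar\nu$ in the coordinates $q_1\pm q_2$, away from the lines $q_1\pm q_2\in\pi\mathbb Z$. A point at distance $r$ from $\pi\mathbb Z^2$ is at distance at least $r/C$ from one of these two families of lines. Hence $\bar\nu$ has a density that varies by a bounded factor on a disc of radius $r/C$ around that point. By (11) there are no atoms on $\pi\mathbb Z^2$, and

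$$
\frac{d\nu}{d^2q}\le\frac{d\bar\nu}{d^2q}\le C\operatorname{dist}(\mathbf q,\pi\mathbb Z^2)^{\delta-2}. \tag{13}
$$

In particular $\nu$ is absolutely continuous. It follows from (9) that $n(\mathbf p)=\nu(\mathbf p-F)$ exists and is continuous.

Let $S$ lie within distance $r$ of a translate of $\Gamma$, or of the line $q_1=0$. Its area inside any disc of radius $\rho\ge r$ is at most $Cr\rho$. We sum (13) over dyadic shells around the four points of $\pi\mathbb Z^2$, and use (11) close to the three nonzero points. For fixed $R\ge1$ and $r\to0$ this gives

$$
\nu\big(S\cap\{|\mathbf q|>Rr\}\big)\le CR^{\delta-1}r^\delta+o(r^\delta). \tag{14}
$$

Apply (14) to the strip $0<q_1<r$ and use (11). For a large fixed $R$, the annulus $r/R<|\mathbf q|<Rr$ has mass at least $Br^\delta/2$ when $r$ is small. A bounded chain of the discs above joins any two points of this annulus. Therefore

$$
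d\bar\nu/d^2q\ge C^{-1}|\mathbf q|^{\delta-2}\qquad\text{near }\mathbf q=0. \tag{15}
$$

We can now evaluate the singularity. Take $\xi>0$, the other sign being similar. Then

$$
n(\mathbf p_F)-n(\mathbf p_F+\xi\mathbf n)=\nu(S_+)-\nu(S_-),
$$

where $S_+$ is the part of $\mathbf p_F-F$ outside $\mathbf p_F+\xi\mathbf n-F$, and $S_-$ is the reverse difference. Both sets obey (14) with $r=\xi$. Inside the disc $|\mathbf q|\le R\xi$, the set $S_-$ is empty for small $\xi$, and $S_+/\xi$ approaches the strip $0<\mathbf q\cdot\mathbf n<1$.

The upper bound in (6) follows from (11) and (14). For the lower bound, $S_+$ contains the disc of radius $\xi/4$ around $\xi\mathbf n/2$. By (15) this disc has $\bar\nu$-mass at least $\xi^\delta/C$, and by (11) its $\nu$-mass differs from this by $o(\xi^\delta)$. Since $\delta<1$, the remainder (14) is smaller once $R$ is large. This proves (B) for the state (8).

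For (C) we use one more published result. Dubédat [13] proved that the dimer height $h^d$ satisfies $\mathbb E\,e^{i\beta(h^d_x-h^d_y)}\sim\text{const}\cdot|x-y|^{-\beta^2/2\pi^2}$ as $|x-y|\to\infty$. We need this only for small $\beta=2\alpha$. Equation (10) fixes the constant on both sublattices, so $W(x)\sim C_\alpha|x|^{-\delta}$ in all directions. The rescaled measures $r^{-\delta}\nu(r\,\cdot)$ then converge locally to a multiple of $|\mathbf q|^{\delta-2}d^2q$. By (11) and (14), the limit gives mass $B$ to the strip $0<q_1<1$. By rotation invariance it gives the same mass to $0<\mathbf q\cdot\mathbf n<1$. Letting $\xi\to0$ and then $R\to\infty$ proves (C).

One might suspect that some locally dressed fermion retains a step. Statement (D) rules this out, and we prove it next. An invalid configuration produced by $X_0$ violates a constraint near the origin. For large $|x|$ it is orthogonal to $X_x\Psi$. A valid configuration produced by $X_0$ differs from the original one only by a local change of $h$ and $o$. Hence the valid part of $X_0\Psi$ is a finite sum

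$$
U\sum_je^{i\alpha h_0}O_jY_j(\Phi\otimes\Omega).
$$

Here $O_j$ is a local function of the increments and of $o$, and $Y_j$ is a local monomial in $c,c^\dagger$ that removes one particle. The holders $o$ are independent and can be averaged out. For large $|x|$,

$$
\langle X^\dagger_xX_0\rangle=\sum_{j,j'}\langle Y^\dagger_{j,x}Y_{j',0}\rangle_{\rm free}\ \mathbb E\big[e^{-i\alpha(h_x-h_0)}\,\overline{O_{j,x}}\,O_{j',0}\big]. \tag{16}
$$

By Wick's theorem the first factor is the transform of a bounded function that is continuous off $\Gamma$. Indeed, one contraction between the two monomials gives $1_F$ times a trigonometric polynomial, and several give a continuous convolution. The second factor is the transform of a complex measure, which is dominated by the positive measures with $j=j'$. Call such a positive measure $\nu_O$. By dominated convergence, (D) follows if $\nu_O$ gives zero mass to every translate of $\Gamma$.

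First, $\nu_O$ gives zero mass to every line $q_1=\text{const}$. To see this, take $x=(l,0)$ in the last factor of (16). Absorb the two ends of the row into the local functions, and expand these in dimer indicators. Each term is a determinant whose main block is the matrix in (10), of size $l-O(1)$. The block is bordered by a fixed number of rows and columns of bounded $\ell^2$ norm. Since $0\le\Theta\le1$, the inverse of the block has norm at most $1/\cos\alpha$. The Schur complement is therefore bounded, and the term is $O(l^{-\delta})$. By Wiener's lemma the $q_1$ marginal has no atoms.

Second, suppose $O$ depends only on $|x_1|\le r$. For $|x_1|\ge2r$ the argument leading to (12) represents its correlations with $\lambda^{|x_1|-2r}$ and a finite complex measure. Summing the geometric series gives $\nu_O\le C_\rho\,dq_1\otimes m'(dq_2)$ on $\operatorname{dist}(q_1,\pi\mathbb Z)\ge\rho$, with $m'$ finite. A translate of $\Gamma$ meets each line $q_2=\text{const}$ in at most two points. It thus has zero mass, which proves (D).

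We return to the invalid configurations. They put magnetic flux through some plaquettes, and flux can lower the energy of a Fermi sea. An isolated flux cannot be removed by a local gauge transformation, and its vector potential has a logarithmically divergent square integral. We need a bound without this logarithm.

Set $t=1$. Let $T_A$ be the hopping matrix on the torus with bond phases $A_b$. Suppose the flux vanishes outside a nonempty set $\mathcal N$ of plaquettes. Let $T$ be the hopping matrix on $\mathbb Z^2$ without phases. We claim that

$$
\Big|\,|T_A-\mu|_{xx}-|T-\mu|_{00}\Big|\le C\sum_{P\in\mathcal N}|x-P|^{-2.01}, \tag{17}
$$

where $|x-P|$ is the maximum-norm distance to the center of $P$, and $C$ depends only on $\mu$. The idea is that most waves leaving $x$ travel in straight lines and miss the fluxes.

Take $x=0$ and let $d\le L/2$ be its distance from $\mathcal N$. We may assume that $d$ is large. Put

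$$
s=\lfloor d/10\rfloor,\qquad R=\lfloor d^{1.01}\rfloor,\qquad\eta=d^{-1/4}.
$$

We first replace $|z|$, where $z=E-\mu$, by polynomials on $|E|\le5$. With $\mathcal C_m$ the Chebyshev polynomials,

$$
Q(E)=\frac{1-\mathcal C_s(1-z^2/50)\big/\mathcal C_s(1+1/(50s^2))}{1+s^2z^2}
$$

is a polynomial of degree less than $2s$. It is comparable to $(1+s^2z^2)^{-1}$, because $\mathcal C_s(1+y)\ge1+s^2y$ for $y\ge0$.

Next, truncate the Fourier series of $|5\cos\theta-\mu|$ with a smooth cutoff at order $m$, equal to one near frequency zero. This function is Lipschitz and piecewise smooth, and the smoothing kernel decays rapidly and has vanishing moments. Taylor's formula shows that the resulting polynomial $S_m(E)$, of degree at most $m$, satisfies

$$
\big|S_m-|z|\big|\le Cm^{-1}(1+m^2z^2)^{-1}.
$$

Thus $\big|S_R-|z|\big|\le CQ/R$, and $g=S_R-S_s$ satisfies $|g|\le CQ/s$.

Closed walks of length at most $2s$ from the origin enclose no flux and do not wind around the torus. So $S_s(T_A)_{00}=S_s(T)_{00}$ and $Q(T_A)_{00}=Q(T)_{00}\le C/s$, the density of states being bounded near $\mu$. The left side of (17) is therefore at most

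$$
Cd^{-2.01}+|g(T_A)_{00}-g(T)_{00}|. \tag{18}
$$

Lift $T_A$ periodically to $\widetilde T$ on $\mathbb Z^2$. Then $g(T_A)_{00}=\sum_{y\in L\mathbb Z^2}g(\widetilde T)_{y0}$, and only the box of radius $R$ matters. This box contains at most $Cd^{0.02}$ image points $y$. It contains at most $Ckd^{0.02}$ lifted plaquettes of $\mathcal N$, where $k\ge1$ counts the $P\in\mathcal N$ within distance $R+1$ of the origin.

Draw a ray radially outward from each of these plaquettes and from each nonzero image point. The number of rays is $\ell\le Ckd^{0.02}$. Carrying each flux to infinity along its ray gives a hopping matrix $T'$ on $\mathbb Z^2$. It is gauge equivalent to $\widetilde T$ in the box, and it differs from $T$ only within distance 2 of the rays.

Since $\Gamma$ has nonzero curvature, the energy and the direction of $\mathbf v=\nabla\epsilon$ are coordinates in a fixed neighborhood of $\Gamma$. Choose a smooth function $0\le\chi(\mathbf p)\le1$, supported in that neighborhood, with the following properties.

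- It vanishes if $\pm\mathbf v$ makes an angle less than $\eta$ with some ray.
- It equals one in a smaller fixed neighborhood of $\Gamma$ if all these angles exceed $3\eta$.
- Its derivatives of order $j$ are at most $C_j\eta^{-j}$.

Such a function is obtained by mollifying an indicator in the angle, so the constants do not depend on $\ell$. Let $\varphi$ be its inverse Fourier transform, and write the unit vector at the origin as $|0\rangle=\varphi+\psi$.

The function $\varphi_m=\mathcal C_m(T/5)\varphi$ is a sum of two oscillatory integrals with phases $\mathbf p\cdot y\pm m\theta(\mathbf p)$, where $\theta=\arccos(\epsilon/5)$. Let $y$ be within distance 2 of a ray, so that $|y|\ge d-2$. On the support of $\chi$ the gradient of the phase is at least $\eta(|y|+m)/C$. Each integration by parts gains a factor $C/[\eta^2(|y|+m)]\le C|y|^{-1/2}$. Hence $|\varphi_m(y)|\le C_j|y|^{-j}$ for every $j$, uniformly in $m$, and so $\|(T'-T)\varphi_m\|\le C_jd^{-j}$.

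The difference $\mathcal C_m(T'/5)\varphi-\varphi_m$ solves the Chebyshev recursion with source proportional to $(T'-T)\varphi_m$. The propagator of this recursion grows at most linearly in $m$. The Chebyshev coefficients of $g$ are bounded and its degree is at most $R$. Therefore

$$
\|(g(T')-g(T))\varphi\|=O(d^{-10}),\qquad (g(T)\varphi)(y)=O(d^{-10}), \tag{19}
$$

the second bound holding at the nonzero image points.

Outside the disc of radius $d/2$, the norm of $\psi$ is $O(d^{-10})$. The range of $Q(T')$ is at most $d/5$. Thus

$$
\langle\psi|Q(T')|\psi\rangle=\int(1-\chi)^2Q(\epsilon)\frac{d^2p}{4\pi^2}+O(d^{-10})\le C\Big(\frac{\ell\eta}s+\frac1{s^2}\Big)\le\frac{C\ell\eta}s.
$$

Every image point is at distance at least $d$ from the fluxes, so $Q(T')_{yy}\le C/s$. The Schwarz inequality and $|g|\le CQ/s$ now give

$$
|\langle y|g(T')|\psi\rangle|\le Cs^{-2}(\ell\eta)^{1/2},
$$

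and the same bound holds with $T$ in place of $T'$. Combining this with (19) and summing over images, we find

$$
|g(T_A)_{00}-g(T)_{00}|\le Cd^{0.02}\,d^{-2}\,(kd^{0.02}d^{-1/4})^{1/2}\le Ck\,d^{-2.095}.
$$

Each of the $k$ plaquettes has $|x-P|\le d^{1.01}+1$, and $2.095/1.01>2.01$. With (18), this proves (17).

Suppose in addition that $|A_b|\le\alpha$, and let $T_0$ be the torus matrix without phases. The inequality $\||Y|-|Y'|\|\le\|Y^2-Y'^2\|^{1/2}$ for Hermitian matrices shows that the diagonal entries of $|T_A-\mu|$ and $|T_0-\mu|$ differ by at most $C\alpha^{1/2}$. We also apply (17) to both matrices, with the same $\mathcal N$. Taking the smaller bound at each site gives

$$
\big|\operatorname{Tr}|T_A-\mu|-\operatorname{Tr}|T_0-\mu|\big|\le C|\mathcal N|\sum_{y}\min\big(\alpha^{1/2},(1+|y|)^{-2.01}\big)\le C\alpha^{1/402}|\mathcal N|. \tag{20}
$$

We can now complete (A). Since $H_J\ge0$, we have $H\ge H_c+H_K$, and the right side is diagonal in the $f$ occupations. Fix an invalid configuration, so that $H_K=K\mathcal D$ with an integer $\mathcal D\ge1$. Call $P$ bad if $M_P\ne1$ or if $u^P_b\ne u_b^{P'}$ on one of its bonds. There are at most $2\mathcal D$ bad plaquettes. Around every other plaquette the $u_b$ are $\pm1$ and sum to zero.

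Replace $u_b$ by 1 wherever it is not $\pm1$. This changes the hopping matrix by at most $Ct\alpha\mathcal D$ in trace norm, and the lowest energy by no more than that. The new matrix has phases $\pm\alpha$ and has flux only on bad plaquettes. If there are none, we put an arbitrary plaquette in $\mathcal N$. The lowest energy of a quadratic Hamiltonian with matrix $Y$ is $(\operatorname{Tr}Y-\operatorname{Tr}|Y|)/2$. By (20), the energy in this configuration is at least

$$
E_0+(K-C_0t\alpha^{1/402})\,\mathcal D>E_0.
$$

This proves (A), and so (B)–(D) are statements about the true ground state.

Some comments on the scope of these results are in order. The flat bands lie at the Fermi level, so even a weak interaction is not a regular perturbation, and there is no conflict with [4]. The model is built to be soluble, and we have not shown that the power law survives generic changes of its couplings. The boundary condition selects zero mean slope of the height. As at other Rokhsar-Kivelson points, other boundary conditions can select other states. Nothing here implies that the one-band Hamiltonian of [2] is a non-Fermi liquid.

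The state shares one feature with those of [7]. Since $n_x$ commutes with $U$, the density and the equal-time density correlations of the conduction fermions are those of the free gas. The dressing factor $e^{i\alpha h_x}$, however, has a continuously variable dimension, and (D) shows that no local operator can undo it. This also distinguishes the state from the soluble dimer model of [14], where fermions in a Rokhsar-Kivelson background keep a quasiparticle pole.

To conclude, we have found the exact ground state of a 2D fermion system with arbitrarily weak two-body interactions of finite range. Its momentum distribution has no step. Along the whole of a curved Fermi surface it follows a power law with the non-universal exponent $\delta=2\alpha^2/\pi^2$, which takes every value between $0$ and $1/2$.

**REFERENCES**

[1] D. C. Mattis and E. H. Lieb, J. Math. Phys. **6**, 304 (1965); F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).

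[2] Y. Yu, Y. M. Li and N. d'Ambrumenil, *Bosonization for 2D Interacting Fermion Systems: Non-Fermi Liquid Behavior*, arXiv preprint (January 1994).

[3] A. Houghton, H.-J. Kwon and J. B. Marston, Phys. Rev. B **50**, 1351 (1994); P. Kopietz, *Bosonization of Interacting Fermions in Arbitrary Dimensions* (Springer, 1997); D. Miserev, J. Hutchinson, H. Schoeller, J. Klinovaja and D. Loss, arXiv:2607.06430.

[4] J. Feldman, H. Knörrer and E. Trubowitz, Commun. Math. Phys. **247**, 1 (2004), for asymmetric Fermi curves at zero temperature; G. Benfatto, A. Giuliani and V. Mastropietro, Ann. Henri Poincaré **7**, 809 (2006), for the Hubbard model above exponentially small temperatures.

[5] P.-A. Bares and X.-G. Wen, Phys. Rev. B **48**, 8636 (1993).

[6] V. Mastropietro, Phys. Rev. B **77**, 195106 (2008); J. de Woul and E. Langmann, Commun. Math. Phys. **314**, 1 (2012).

[7] R. Nandkishore, M. A. Metlitski and T. Senthil, Phys. Rev. B **86**, 045128 (2012).

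[8] D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. **61**, 2376 (1988); for vertex models, E. Ardonne, P. Fendley and E. Fradkin, Ann. Phys. **310**, 493 (2004).

[9] J. Kempe, A. Kitaev and O. Regev, SIAM J. Comput. **35**, 1070 (2006).

[10] R. Burton and R. Pemantle, Ann. Probab. **21**, 1329 (1993); R. Kenyon, Ann. Inst. H. Poincaré Probab. Statist. **33**, 591 (1997); H. Cohn, R. Kenyon and J. Propp, J. Amer. Math. Soc. **14**, 297 (2001).

[11] P. Deift, A. Its and I. Krasovsky, Ann. Math. **174**, 1243 (2011), Theorem 1.1, due in this form to T. Ehrhardt.

[12] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Aizenman and H. Duminil-Copin, Ann. Math. **194**, 163 (2021).

[13] J. Dubédat, J. Amer. Math. Soc. **28**, 1063 (2015), Section 7; see also H. Pinson, Commun. Math. Phys. **245**, 355 (2004).

[14] J. Feldmeier, S. Huber and M. Punk, Phys. Rev. Lett. **120**, 187001 (2018).
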